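\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\REC}{\mathrm{REC}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Covering the recursive sets without covering\\ the recursively enumerable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We construct an oracle which computes a martingale succeeding on all recursive sets but none succeeding on all recursively enumerable sets. This answers a question of Kjos-Hanssen, Stephan and Terwijn.

The construction also strengthens their solution, and that of Liu, to two questions of Brendle, Brooke-Taylor, Ng and Nies: the required oracles can be chosen so that no martingale covers the recursive sets. We determine exactly how the covering properties combine with Schnorr triviality, diagonal nonrecursiveness and computing a random set. We also find the optimal growth rate for the diagonally nonrecursive functions involved.
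\end{abstract}

\maketitle

\section{Introduction}

\noindent
The cardinal characteristics of Cicho\'n's diagram have counterparts in recursion theory, developed by Rupprecht \cite{Rup} and by Brendle, Brooke-Taylor, Ng and Nies \cite{BBNN}. Three combinations of the resulting properties were left open in \cite[Question 4.1(7)--(9)]{BBNN}. Kjos-Hanssen, Stephan and Terwijn \cite{KST} settled (7) and (9). For (9) they built an oracle, neither Schnorr trivial nor diagonally nonrecursive, relative to which the class $\REC$ of recursive sets is not Schnorr null. Liu \cite[Theorem 2.4]{Liu} settled (8) with a diagonally nonrecursive oracle which computes no Schnorr random set and relative to which $\REC$ is not Schnorr null.

A weaker demand on an oracle is that it compute a martingale succeeding on $\REC$, at no prescribed rate. It was asked in \cite[Question 27]{KST} whether an oracle can do this without doing the same for the class $\RE$ of r.e.\ sets. We show that it can. The oracles for (8) and (9) can be chosen in this way, and they can also be chosen so that no martingale succeeds on $\REC$.

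For background see \cite{DH}. Sets are identified with binary sequences. We write $\lambda$ for the empty string, $\sqsubseteq$ for the prefix relation, $\mu$ for Lebesgue measure and $C$ for plain Kolmogorov complexity. For strings of equal length, $\sigma\le\tau$ means that $\sigma(i)\le\tau(i)$ for all $i$. The pairing function satisfies $\la e,k\ra\ge e,k$. Let $\Gamma_0,\Gamma_1,\ldots$ list the Turing functionals. We say that $\Gamma_e(x)$ \emph{converges by $t$} if, on every oracle, it halts within $t$ steps and reads only bits below $t$. We call $\Gamma_e$ \emph{total} if it halts on all inputs and oracles; then each $\Gamma_e(x)$ converges by some $t$.

\begin{df}
A real-valued function $F$ on strings is a \emph{supermartingale} if $F(\sigma0)+F(\sigma1)\le2F(\sigma)$ for all $\sigma$; we allow negative values. It is a \emph{martingale} if it is nonnegative and equality always holds. A martingale \emph{succeeds} on $X$ if it is unbounded on the prefixes of $X$. An oracle $A$ \emph{covers} a class if some $A$-recursive martingale succeeds on all its members.
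\end{df}

\begin{df}
A class is \emph{Schnorr null relative to $A$} if each of its members lies in infinitely many terms of one $A$-recursive sequence of closed-open sets $\mathcal C_n$ with $\mu(\mathcal C_n)\le2^{-n}$. If $\REC$ is such a class, $A$ is \emph{weakly Schnorr covering}. If $\REC$ is contained in a union of uniformly $\Pi^0_1(A)$ null classes, $A$ is \emph{weakly Kurtz covering}.

A class is \emph{i.o.\ $A$-subuniform} if there is an $A$-recursive array $P_e(x)\in\{0,1,2\}$ such that for each member $X$ some row $P_e$ has infinitely many entries different from $2$, and all these entries agree with $X$.
\end{df}

\begin{df}
For a recursive numbering $\psi$, a function $f$ is $\DNR_h^\psi$ if $f(i)\le h(i)$ and $f(i)\ne\psi_i(i)$ for all $i$. An oracle is $\DNR$ if it computes some $f$ with $f(i)\ne\varphi_i(i)$ for all $i$. It is \emph{hyperimmune-free} if every function it computes has a recursive bound.

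An oracle $A\ge_TB$ is \emph{traceable relative to $B$} if there is a recursive $g$ such that for every $f\le_TA$ one can compute from $B$ and $n$ a list of at most $g(n)$ numbers containing $f(n)$. For $B=\emptyset$ we say \emph{traceable}.
\end{df}

\noindent
We use the following known facts, which can also be found in \cite{DH}.
\begin{enumerate}
\item[(F1)] Every nonempty $\Pi^0_1$ class has a hyperimmune-free member \cite{JS}. If $A$ is hyperimmune-free, every $f\le_TA$ equals $\Gamma_e^A$ for a total $\Gamma_e$.
\item[(F2)] A hyperimmune-free Kurtz random set is Martin-L\"of random \cite{NST}, and Martin-L\"of random sets are $\DNR$.
\item[(F3)] $A$ is $\DNR$ iff some $f\le_TA$ satisfies $C(f(n))\ge n$ for all $n$ \cite{KMS}.
\item[(F4)] If $A$ is traceable relative to $B$, one may take $g(n)=n+1$, and every class Schnorr null relative to $A$ is Schnorr null relative to $B$ \cite{TZ}. A hyperimmune-free set is Schnorr trivial iff it is traceable \cite{FS}.
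\item[(F5)] $A$ covers every class that is Schnorr null relative to $A$. No recursive martingale succeeds on all of $\REC$.
\end{enumerate}

\noindent
Oracles of hyperimmune degree are weakly Schnorr covering \cite{Rup} and cover $\RE$ (Theorem~\ref{thm:suff}), so we concentrate on the others. By (F2)--(F4), each nonrecursive hyperimmune-free oracle has exactly one of four \emph{types}:
\begin{enumerate}
\item[I.] it is Schnorr trivial;
\item[II.] it is neither Schnorr trivial nor $\DNR$;
\item[III.] it is $\DNR$ but computes no Schnorr random set;
\item[IV.] it computes a Schnorr random set.
\end{enumerate}

\begin{thm}\label{thm:main}
Each oracle has exactly one of the following properties:
\begin{enumerate}
\item[\rm(a)] it does not cover $\REC$;
\item[\rm(b)] it covers $\REC$ but not $\RE$;
\item[\rm(c)] it covers $\RE$ but is not weakly Schnorr covering;
\item[\rm(d)] it is weakly Schnorr covering.
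\end{enumerate}
Among the nonrecursive hyperimmune-free oracles, every combination of a type with one of these properties occurs, except for type {\rm I} with {\rm(d)}.
\end{thm}

\noindent
The earlier solutions of (9) and (8), namely \cite[Theorem 11]{KST} and \cite[Theorem 2.4]{Liu}, show that types II and III occur with at least one of (a), (b), (c). Question 27 of \cite{KST} asks whether (b) occurs at all. The combinations with (d) were known (see \cite{BBNN} and \cite[Theorem 9]{KST}), as was type IV with (a) \cite[Theorem 20]{KST}.

\section{Solution to an Open Problem}

\subsection{Two Lemmas on Martingales}

\noindent
We first reduce the problem to defeating a single martingale.

\begin{lem}\label{lem:univ}
There are rational-valued martingales $N^A$ with $N^A(\lambda)=1$ such that $N^A(\tau)$ is uniformly computable from $\tau$ and $A\restr|\tau|$, and the following holds. If $A$ is hyperimmune-free and covers $\REC$ (respectively $\RE$), then $N^A$ succeeds on all recursive (respectively r.e.) sets.
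\end{lem}

\begin{proof}
Read the inputs of $\Gamma_e$ as strings and its outputs as rationals in $[-1,1]$. Let $d_{e,k}$ be the least $d\ge e$, greater than $d_{e,k-1}$ if $k>0$, such that $\Gamma_e(\sigma)$ converges by $d$ for all $\sigma$ of length $k$. The relation $d=d_{e,k}$ is decidable.

The martingale $N_e^A$ starts with $1$ and bets only at these positions. At $d_{e,k}$ it stakes on the bit $1$ the signed fraction $\Gamma_e^A(\sigma)$ of its capital, where $\sigma$ consists of the bits seen at $d_{e,0},\ldots,d_{e,k-1}$. Put $N^A=\sum_e2^{-e-1}N_e^A$. As $N_e^A(\tau)=1$ for $e\ge|\tau|$, the values are rational.

Suppose $A$ covers $\REC$ or $\RE$ by $M$. We may assume that $M$ is positive and has exactly computable rational values. By (F1) its betting fractions are given by a total $\Gamma_e$. Then $N_e^A$ succeeds on $X$ whenever $M$ succeeds on $\{k:d_{e,k}\in X\}$, and this set is recursive or r.e.\ if $X$ is.
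\end{proof}

We shall build an oracle $E\oplus Z$ and an r.e.\ set $W$ on which $N^{E\oplus Z}$ is bounded. To cover $\varphi_e$, it suffices that $E$ predict its bits somewhat more often than not. So we leave a bit $E(p)$ undecided while waiting for $\varphi_e(p)$; this is a \emph{round}. When the bit is decided, $W$ may be repaired by enumerating further elements.

The next lemma shows that repairs tilt the round in our favour. Either some value of $E(p)$ and some repair make $N$ lose $\delta$, or for each value some repair limits its gain to $(1-\gamma)\delta$. In the first case we risk a wrong prediction, and in the second we predict correctly. The product in the lemma is handled as in the proof of Harris's correlation inequality \cite{Harris}.

\begin{lem}\label{lem:round}
Let $0<\gamma\le1/8$, $\delta>0$ and $v$ be given, and let $F_0,F_1$ be supermartingales. For $a=0,1$ put
\[
V_a(\sigma)=\min_{\tau\ge\sigma}F_a(\tau),\qquad U_a(\sigma)=\max\{0,\,v+\delta-V_a(\sigma)\},
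\]
and let
\[
G(\sigma)=\frac{F_0(\sigma)+F_1(\sigma)}2-v+\gamma\delta-\frac\gamma\delta\,U_0(\sigma)U_1(\sigma).
\]
\begin{enumerate}
\item[\rm(i)] $G$ is a supermartingale.
\item[\rm(ii)] If $F_0(\sigma),F_1(\sigma)\le v$, then $G(\sigma)\le0$.
\item[\rm(iii)] If $V_0(\sigma),V_1(\sigma)>v-\delta$ and $G(\sigma)\le\gamma\delta/4$, then $V_a(\sigma)\le v+(1-\gamma)\delta$ and $F_a(\sigma)\le v+2\delta$ for both $a$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tau$ attains the minimum for $V_a(\sigma)$, then $V_a(\sigma i)\le F_a(\tau i)$ for $i=0,1$. So $V_a$ is a supermartingale, and by convexity $U_a(\sigma0)+U_a(\sigma1)\ge2U_a(\sigma)\ge0$. Also $V_a(\sigma0)\le V_a(\sigma1)$, so $U_a(\sigma0)\ge U_a(\sigma1)$ for both $a$. Hence
\[
\sum_iU_0(\sigma i)U_1(\sigma i)\ge\frac12\Big(\sum_iU_0(\sigma i)\Big)\Big(\sum_iU_1(\sigma i)\Big)\ge2U_0(\sigma)U_1(\sigma),
\]
which gives (i). In (ii) we have $U_0(\sigma),U_1(\sigma)\ge\delta$, so $G(\sigma)\le0$.

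In (iii), $F_a(\sigma)\ge V_a(\sigma)>v-\delta$ and $U_a(\sigma)<2\delta$ for both $a$. If some $V_a(\sigma)$ exceeded $v+(1-\gamma)\delta$, then $U_a(\sigma)<\gamma\delta$ and
\[
G(\sigma)>-\gamma\delta/2+\gamma\delta-2\gamma^2\delta\ge\gamma\delta/4,
\]
a contradiction. Finally $(F_0(\sigma)+F_1(\sigma))/2-v\le\gamma\delta/4+3\gamma\delta\le\delta/2$. Together with $F_{1-a}(\sigma)>v-\delta$ this gives $F_a(\sigma)\le v+2\delta$.
\end{proof}

\subsection{The Construction}

\noindent
We build an $E$-recursive martingale $M$ meeting, for each $j=\la e,i\ra$, the requirement
\[
R_j:\quad\text{if $\varphi_e$ is total and $\{0,1\}$-valued, then $M$ reaches $2^j$ on $\varphi_e$.}
\]
The second half $Z$ of the oracle will determine the type. As in \cite[Theorems 11 and 20]{KST}, we average over the possible oracles and discard those on which the opposing martingale does well.

Put $\gamma_j=2^{-j-4}$, $\kappa_0=1/8$, $B_0=2$ and $r_0=1$, and define recursively
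\begin{align*}
L_j&=\lceil6(1+B_j/\kappa_j)/\gamma_j\rceil,&k_j&=4+4L_j(2j+r_j),&\delta_j&=\kappa_j/(k_j+4),\\
\kappa_{j+1}&=\gamma_j\delta_j/4,&B_{j+1}&=12B_j^2/\delta_j,&r_{j+1}&=r_jL_jk_j.
\end{align*}
At each moment the state of the construction consists of:
\begin{itemize}
\item a string $\sigma$, the current approximation to $W$, whose length we call $n$;
\item \emph{open positions} $p_0<\cdots<p_{m-1}<n$, where $p_j$ belongs to the current round of $R_j$;
\item a permanently assigned bit for every other position below $n$; the $2^m$ strings of length $n$ agreeing with these bits are the \emph{candidates} for $E\restr n$;
\item a rational $v_j$ and an integer $b_j$ for each $j\le m$;
\item a rational probability distribution $\nu$ on $\{0,1\}^n$, which we also regard as a measure on $2^\omega$ by appending independent fair bits;
\item a set $K\subseteq\{0,1\}^n\times\{0,1\}^n$ of \emph{discarded} pairs.
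\end{itemize}
Initially $\sigma=\lambda$, $m=v_0=b_0=0$ and $K=\emptyset$. For $\eta,\zeta\in\{0,1\}^n$ and $|\tau|\le n$, the first applicable case defines
\[
g(\eta,\zeta,\tau)=\begin{cases}
1&\text{if }(\eta,\zeta)\in K,\\
2&\text{if }N^{\eta\oplus\zeta}(\tau')\ge16\text{ for some }\tau'\sqsubseteq\tau,\\
N^{\eta\oplus\zeta}(\tau)/8&\text{otherwise.}
\end{cases}
\]
This is a supermartingale in $\tau$ with values in $[0,2]$. For a candidate $\eta$ put
\[
S_0(\eta,\tau)=\sum_\zeta\nu(\zeta)g(\eta,\zeta,\tau)-\tfrac18.
\]
For $j<m$, let $S_{j+1}(\eta,\cdot)$ be the function $G$ of Lemma~\ref{lem:round} with parameters $\gamma_j,\delta_j,v_j$ and $F_a=S_j(\eta^a,\cdot)$. Here $\eta^a$ is $\eta$ with the bit at $p_j$ set to $a$. Each $S_j(\eta,\cdot)$ is a supermartingale on the strings of length at most $n$, and does not depend on the bits of $\eta$ at $p_0,\ldots,p_{j-1}$. In particular $S_m$ does not depend on the candidate.

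For each value $S_j(\eta,\tau)$ we can list at most $4^j$ \emph{watched functions}, each of the form $\zeta\mapsto g(\eta',\zeta,\tau')$, such that this value cannot increase under a change of $\nu$ that preserves their expectations. For $j=0$ this is clear. For $j+1$, join the lists for $S_j(\eta^a,\tau)$ and $S_j(\eta^a,\tau_a)$, $a=0,1$, where $\tau_a\ge\tau$ attains the minimum defining $V_a(\tau)$. After the change no $F_a(\tau)$ or $V_a(\tau)$ is larger, so $G(\tau)$ is not larger.

To \emph{close $R_j$ along} a candidate $\eta$, where $j<m$, means to assign to $p_j,\ldots,p_{m-1}$ their bits in $\eta$ and to set $m=j$. On every remaining candidate, $S_j$ then equals the former $S_j(\eta,\cdot)$. The state is \emph{stable} if
\[
S_j(\eta,\tau)>v_j-\delta_j\quad\text{for all $j<m$, all candidates $\eta$ and all $\tau\ge\sigma$.}
\]
If this fails for some $j,\eta,\tau$, we \emph{abort}: close $R_j$ along $\eta$, replace $\sigma$ by $\tau$, subtract $\delta_j$ from $v_j$ and subtract $1$ from $b_j$. Each abort lowers $m$, so repeated aborts lead to a stable state.

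Stage $s$ has four steps. \emph{After each step we abort until the state is stable.}
\begin{description}
\item[Opening.] $R_m$ opens a round at $p_m=n$. Put $v_{m+1}=b_{m+1}=0$ and increase $m$ by one. Extend $\nu$ by a fair bit, and replace the pairs in $K$ by all their one-bit extensions. Extend $\sigma$ by a bit $i$ minimising $S_m(\eta,\sigma i)$.
\item[Success.] Look for the least $j=\la e,i\ra<m$ such that $b_j<k_j$ and $\varphi_e(p_j)$ has converged to a bit within $s$ steps. If there is one, take a candidate $\eta$ with $\eta(p_j)=\varphi_e(p_j)$, and $\tau\ge\sigma$ minimising $S_j(\eta,\tau)$. Close $R_j$ along $\eta$, replace $\sigma$ by $\tau$, add $(1-\gamma_j)\delta_j$ to $v_j$ and add $1$ to $b_j$.
\item[Intervention.] This step is optional. Choose an index $j$ that has not been used for an intervention before and is \emph{available}, meaning $j<m$. Close $R_j$ along some candidate and add $2\delta_j$ to $v_j$. At most $2^j$ candidates remain. Replace $\nu$ by a rational distribution, with support contained in that of $\nu$, which preserves the expectations of the watched functions of $S_m(\eta,\sigma)$.
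\item[Discarding.] Add to $K$ all pairs with $g(\eta,\zeta,\sigma)=2$.
\end{description}
This is the \emph{full} construction. In the \emph{plain} construction each new position is immediately assigned $0$ and no round is opened, so $m=0$ throughout. There, an index $j$ is available at stage $s$ if $j<s$, and an intervention only changes $\nu$.

\begin{prop}\label{prop:con}
Suppose that the interventions are chosen effectively, and that we enumerate closed-open classes $\mathcal H_0\subseteq\mathcal H_1\subseteq\cdots$ with $\nu(\mathcal H_s)\le1/2$ at the end of stage $s$. Then each index is available at almost all stages, and there is a hyperimmune-free $A=E\oplus Z$ such that:
\begin{enumerate}
\item[\rm(i)] $Z\notin\bigcup_s\mathcal H_s$, and at all times $E\restr n$ is a candidate and $\nu(Z\restr n)>0$;
\item[\rm(ii)] in the plain construction, $A$ does not cover $\REC$;
\item[\rm(iii)] in the full construction, $A$ covers $\REC$ but not $\RE$.
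\end{enumerate}
\end{prop}

\begin{proof}
A \emph{run} of $R_j$ consists of its rounds during one round of $R_{j-1}$; the requirement $R_0$ has a single run. Suppose a run has so far had $x$ successes, $y$ aborts and $z\le1$ interventions at $j$. Then
\begin{equation}\label{eq:book}
b_j=x-y\le k_j,\qquad v_j=\delta_j(b_j-\gamma_jx+2z),\qquad v_j+2\delta_j\le\kappa_j.
\end{equation}

\emph{First}, we show that after every step and every abort,
\begin{equation}\label{eq:inv}
S_m(\eta,\sigma)\le v_m\quad\text{for all candidates }\eta.
\end{equation}
In a stable state satisfying \eqref{eq:inv}, downward induction on $j$, using \eqref{eq:book} and Lemma~\ref{lem:round}(iii), gives for all candidates
\begin{equation}\label{eq:cons}
\begin{aligned}
S_j(\eta,\sigma)&\le v_j+2\delta_j\le\kappa_j&&(j\le m),\\
\min_{\tau\ge\sigma}S_j(\eta,\tau)&\le v_j+(1-\gamma_j)\delta_j&&(j<m).
\end{aligned}
\end{equation}
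Initially \eqref{eq:inv} holds with equality, and an abort establishes it by definition. A success preserves it by \eqref{eq:cons}. An intervention preserves it by \eqref{eq:cons} and the choice of the watched functions. At an opening, the old values of the $S_j$ are unchanged and do not depend on the new oracle bits. So \eqref{eq:inv} holds for the new $m$ and the old $\sigma$, by Lemma~\ref{lem:round}(ii) if a round is opened. The supermartingale property carries it to the new $\sigma$.

It remains to treat discarding. Let $\Delta_j$ be the resulting change in $S_j$, and let $\theta_0(\eta)$ be the $\nu$-measure of the $\zeta$ for which $(\eta,\zeta)$ is newly discarded. Put
\[
\theta_{j+1}(\eta)=\tfrac12\big(\theta_j(\eta^0)+\theta_j(\eta^1)\big),\qquad\beta_j=\prod_{i<j}(1+4\gamma_i)<e^{1/2}<2.
\]
We claim that for $j\le m$,
\[
\Delta_j(\eta,\tau)\le\beta_j\theta_j(\eta)\ \text{ for all }\tau\ge\sigma,\qquad\Delta_j(\eta,\sigma)\le(\beta_j-2)\theta_j(\eta).
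\]
For $j=0$ this holds because, on a newly discarded pair, $g$ falls by $1$ at $\sigma$ and rises by at most $1$ elsewhere. Assume the claim for some $j<m$, and let $\tau\ge\sigma$. In the definition of $S_{j+1}$, each $U_a(\tau)$ falls by at most $\beta_j\theta_j(\eta^a)$, and by stability it was at most $2\delta_j$. So the term $-(\gamma_j/\delta_j)U_0(\tau)U_1(\tau)$ rises by at most $4\gamma_j\beta_j\theta_{j+1}(\eta)$. Adding the change in the average of the $F_a$ gives the claim for $j+1$. Thus $\Delta_m(\eta,\sigma)\le0$, and \eqref{eq:inv} is proved.

\emph{Second}, we bound the number of rounds. By induction on $j$ we have $|S_j|\le B_j$ and $|v_j|\le B_j$ at all times. Indeed, suppose $|S_j|\le B_j$. The number $v_j$ starts at $0$ and changes only when $m$ is set to $j$, so $v_j\ge-B_j$ by \eqref{eq:inv}. Also $v_j\le\kappa_j\le B_j$. Hence $U_a\le3B_j$ and $|S_{j+1}|\le3B_j+9B_j^2/\delta_j\le B_{j+1}$.

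Put $w=B_j/\delta_j$. From $v_j\ge-B_j$ and \eqref{eq:book} we get $\gamma_jx\le k_j+2+w$ and $y\le x+2+w$. So the number of rounds in a run is at most
\[
x+y+z+1\le\frac{3(k_j+4+w)}{\gamma_j}=\frac{3(k_j+4)(1+B_j/\kappa_j)}{\gamma_j}\le L_jk_j.
\]
Therefore $R_j$ has at most $r_j$ runs and at most $r_{j+1}$ rounds. In the full construction it follows that $m$ tends to infinity and that each $R_j$ has a last round, which stays open. So in both constructions each index is available at almost all stages.

\emph{Third}, we choose $A$. Let $\mathcal P_s$ consist of the $E\oplus Z$ such that, at the end of stage $s$, the string $E\restr n$ is a candidate, $\nu(Z\restr n)>0$, $(E\restr n,Z\restr n)\notin K$ and $Z\notin\mathcal H_s$. These classes are closed-open and decreasing. For each candidate $\eta$, by \eqref{eq:cons},
\[
\nu\{\zeta:(\eta,\zeta)\in K\}\le S_0(\eta,\sigma)+\tfrac18\le\tfrac14.
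\]
So every $\mathcal P_s$ is nonempty. By (F1), $\bigcap_s\mathcal P_s$ has a hyperimmune-free member $A$, and $A$ satisfies (i).

Bits of $\sigma$ change only from $0$ to $1$, so $\sigma$ converges to an r.e.\ set $W$. In the plain construction they never change, and $W$ is recursive. If $N^A(W\restr t)\ge16$ for some $t$, then $(E\restr n,Z\restr n)$ would be discarded once $W\restr t$ is permanently a prefix of $\sigma$. So $N^A$ is bounded on $W$. Lemma~\ref{lem:univ} now gives (ii) and the negative half of (iii).

\emph{Fourth}, in the full construction $E$ covers $\REC$. For $r<r_j$, let $M_{j,r}$ start with capital $1$. At each position $p$ opened in run number $r$ of $R_j$, it stakes the fraction $u_j=1/(2L_j)$ of its capital on the bit $E(p)$; it makes no other bets. Position $p$ is opened at stage $p$, so
\[
M=\sum_j\sum_{r<r_j}2^{-j}r_j^{-1}M_{j,r}
\]
is an $E$-recursive martingale.

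Let $j=\la e,i\ra$ with $\varphi_e$ total and $\{0,1\}$-valued, and let $r$ be the last run of $R_j$. Its last round is never closed, so the final value of $b_j$ is $k_j$. Along $\varphi_e$, the martingale $M_{j,r}$ makes at most $L_jk_j$ bets. It wins at least $x$ of them and loses at most $y+2$. Since $\ln(1\pm u)\ge\pm u-u^2$ for $0\le u\le1/2$, the natural logarithm of its final capital is at least
\[
u_j(k_j-2)-u_j^2L_jk_j=\frac{k_j-4}{4L_j}=2j+r_j.
\]
This capital is thus at least $4^jr_j$, and $M$ reaches $2^j$. As $i$ is arbitrary, $M$ succeeds on $\varphi_e$.
\end{proof}

\begin{thm}[{answer to \cite[Question 27]{KST}}]\label{thm:answer}
There is a hyperimmune-free oracle which covers $\REC$ but not $\RE$. It can be chosen to compute a Martin-L\"of random set.
\end{thm}

\begin{proof}
Run the full construction without interventions, so that $\nu=\mu$. Let the $\mathcal H_s$ enumerate an open class of measure at most $1/2$ containing all sets that are not Martin-L\"of random.
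\end{proof}

The plain construction, with the same choices, gives an oracle of type IV that does not cover $\REC$.

\subsection{Controlling the Type of the Oracle}

\noindent
Interventions make the oracle weak by leaving few possible values for a given computation. They rely on a standard vertex argument from linear programming.

\begin{lem}\label{lem:thin}
Let $\nu$ be a rational probability distribution on a finite set $\Omega$. Let $f_1,\ldots,f_d:\Omega\to\mathbb Q$, a map $F$ from $\Omega$ to a finite set $Y$, and an integer $c\ge1$ be given. One can compute a rational probability distribution $\nu'\le c\nu$ which preserves the expectation of each $f_i$ and on whose support $F$ takes at most $|Y|/c+d+2$ values.
\end{lem}

\begin{proof}
For $w\in[0,c]^Y$ put $\nu'(\zeta)=w(F(\zeta))\nu(\zeta)$. Impose $d+2$ linear equations on $w$: the mass of $\nu'$ is $1$, the $d$ expectations are preserved, and $\sum_yw(y)=|Y|$. The solutions form a rational polytope, which contains the constant $1$. At a vertex, at most $d+2$ coordinates lie strictly between $0$ and $c$, and at most $|Y|/c$ coordinates equal $c$.
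\end{proof}

The type II case of the next theorem strengthens \cite[Theorem 11]{KST}.

\begin{thm}\label{thm:I-II}
For each of the types {\rm I} and {\rm II} there is a hyperimmune-free oracle of that type which does not cover $\REC$, and one which covers $\REC$ but not $\RE$.
\end{thm}

\begin{proof}
We describe the interventions and the classes $\mathcal H_s$; the argument is the same for the plain and the full construction.

We maintain \emph{protected} intervals $I_0<I_1<\cdots$. For type I we require $|I_i|=4i+8$. For type II we require $I_i=[t,2t)$ for an even $t\ge4i+8$. After an intervention with index $j$, the intervals $I_j,I_{j+1},\ldots$ are chosen afresh beyond $n$. So $I_i$ has at most $i+2$ versions.

The class $\mathcal H_s$ consists of $\mathcal H_{s-1}$ (empty for $s=0$) and all $Z$ for which, within $s$ steps, we have found
\[
C(Z\restr I_i\mid I_i)<|I_i|/2
\]
for some current $I_i\subseteq[0,n)$. Put
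\[
d_j=4^j+1+\sum_{i<j}2^{|I_i|},\qquad D_j=2^j(d_j+3).
\]
An unused available index $j=\la e,k\ra$ is \emph{eligible} if $I_0,\ldots,I_{j-1}\subseteq[0,n)$ and $\Gamma_e(D_j)$ converges by $n$. We intervene with the least eligible index, if there is one.

Apply Lemma~\ref{lem:thin} to $F(\zeta)=(\Gamma_e^{\eta\oplus\zeta}(D_j))_\eta$, where $\eta$ ranges over the remaining candidates, with $Y$ the range of $F$ and $c=|Y|$. Preserve the expectations of the watched functions, the measure of $\mathcal H_{s-1}$, and the distribution of the bits on each $I_i$ with $i<j$. These are at most $d_j$ expectations, so at most $d_j+3$ values of $F$ survive. By Proposition~\ref{prop:con}(i), we obtain a list of at most $D_j$ numbers which will contain $\Gamma_e^A(D_j)$.

The bits on a current protected interval are always uniformly distributed. Hence each version of $I_i$ contributes at most $2^{-2i-4}$ to the measure of the $\mathcal H_s$, and
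\[
\nu(\mathcal H_s)\le\sum_i(i+2)2^{-2i-4}<1/2.
\]
So Proposition~\ref{prop:con} applies. The final intervals satisfy $C(Z\restr I_i\mid I_i)\ge|I_i|/2$, whence $A$ is nonrecursive. Each $D_j$ settles, so if $\Gamma_e$ is total, every index $\la e,k\ra$ is eventually used.

For type I, $D_j$ is a fixed recursive function of $j$. Given $f\le_TA$, take a total $\Gamma_e$ such that $\Gamma_e^A(x)$ codes $f(0),\ldots,f(x)$. Since $D_{\la e,k\ra}\ge k$, the intervention with index $\la e,k\ra$ yields at most $D_{\la e,k\ra}$ possibilities for $f(k)$. For $k\ge e$ this number is at most $\max_{i\le k}D_{\la i,k\ra}$, a bound independent of $f$. Thus $A$ is traceable, and so Schnorr trivial.

For type II, if $A$ were traceable then $C(Z\restr[t,2t)\mid[t,2t))=O(\log t)$ by (F4), which fails on the final intervals. So $A$ is not Schnorr trivial. Now let $\Gamma_e$ be total and $j=\la e,k\ra$, and take $D_j$ at the time of the intervention. The number $\Gamma_e^A(D_j)$ is determined by $j$ and its place in the list. As $j<D_j$, its complexity is $O(\log D_j)$. Letting $k$ grow, we see from (F1) and (F3) that $A$ is not $\DNR$.
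\end{proof}

Khan and Miller \cite{KM} showed that for every order function $h$ (recursive, nondecreasing and unbounded), some $h$-bounded diagonally nonrecursive function computes no Kurtz random set. Liu's solution of (8) uses bushy trees of rapidly growing width. The next theorem strengthens Liu's conclusion and needs only summability.

\begin{thm}\label{thm:III}
Let $\psi$ be a recursive numbering, and let $h\ge1$ be recursive with $\sum_i1/h(i)<\infty$. There is a hyperimmune-free oracle which computes a $\DNR^\psi_h$ function, computes no Kurtz random set, and does not cover $\REC$. There is also one with the first two properties which covers $\REC$ but not $\RE$.
\end{thm}

\begin{proof}
Split $\omega$ into consecutive intervals $J_i$ of length $\lfloor\log_2(h(i)+1)\rfloor$. Let $f_Z(i)\le h(i)$ be the number with binary digits $Z\restr J_i$. The numbers $q_i=2^{-|J_i|}\le2/h(i)$ are summable; fix $i_0$ with $\sum_{i\ge i_0}q_i\le1/4$. Let $\mathcal H_s$ consist of the $Z$ such that $f_Z(i)=\psi_i(i)$ for some $i\in[i_0,s]$ for which $\psi_i(i)$ converges within $s$ steps.

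Put $\pi_j=\prod_{i\le j}4^{i2^i}$, and let $\ell(j,t)$ be the least $\ell$ with $2^\ell\ge4^j(4^j+2^t+2)$. An unused available index $j=\la e,k\ra$ is \emph{eligible} if, for some $t<n$:
\begin{itemize}
\item $\Gamma_e(x)$ converges by $n$ for all $x<\ell(j,t)$;
\item the sum of the $q_i$ for which $J_i$ meets $[t,n)$ is at most $2^{-j-3}/\pi_j$.
\end{itemize}
We intervene with the least eligible index, using such a $t$ and $\ell=\ell(j,t)$.

For each remaining candidate $\eta$ in turn, apply Lemma~\ref{lem:thin} with $c=4^j$, $Y=\{0,1\}^\ell$, and $F(\zeta)$ the string of parities of $\Gamma_e^{\eta\oplus\zeta}(x)$ for $x<\ell$. Preserve the expectations of the watched functions and the distribution of the first $t$ bits. Each application leaves at most $2^{\ell+1}/4^j$ strings. So the strings left for all candidates together generate a closed-open set $\mathcal C_j$ of measure at most $2^{1-j}$.

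The intervention multiplies probabilities by at most $4^{j2^j}$. It does not change the distribution on $J_i$ unless $J_i$ meets $[t,n)$, in which case we say that it \emph{disturbs} $i$. If $i$ has not been disturbed, each value of $f_Z(i)$ has probability at most $q_i$. Otherwise each has probability at most $\pi_jq_i$, where $j$ is the largest index that has disturbed $i$. Therefore
\[
\nu(\mathcal H_s)\le\tfrac14+\sum_j2^{-j-3}=\tfrac12.
\]
Apply Proposition~\ref{prop:con} to either construction. After changing finitely many values, $f_Z$ is $\DNR_h^\psi$.

Let $X\le_TA$, say $X=\Gamma_e^A$ with $\Gamma_e$ total, and let $j=\la e,k\ra$. For large enough $t$, the second condition of eligibility holds for every $n>t$, and the first holds for all large $n$. So $j$ is eventually used, and $X\in\mathcal C_j$. Hence $X$ lies in the null $\Pi^0_1$ class $\bigcap_k\mathcal C_{\la e,k\ra}$ and is not Kurtz random.
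\end{proof}

Summability cannot be weakened, as we see by adapting the argument of \cite[Theorem 8]{KST}. The same threshold governs whether random sets compute bounded diagonally nonrecursive functions; see \cite{BP}.

\begin{cor}\label{cor:sharp}
There is an acceptable numbering $\psi$ such that, for every order function $h\ge1$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\sum_i1/h(i)<\infty$;
\item[\rm(ii)] some $\DNR_h^\psi$ function computes no Kurtz random set and does not cover $\REC$;
\item[\rm(iii)] some $\DNR_h^\psi$ function is not weakly Kurtz covering.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Q_e=\{2^{e+1}(2x+1):x\in\omega\}$. Put $\psi_i=\varphi_e$ for $i\in Q_e$, $\psi_{2y+1}=\varphi_y$ and $\psi_0=\varphi_0$. Theorem~\ref{thm:III} shows that (i) implies (ii). A union of uniformly $\Pi^0_1(f)$ null classes is Schnorr null relative to $f$, so (ii) implies (iii) by (F5).

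Suppose (i) fails and $f$ is $\DNR_h^\psi$. Define $f_X$ as above, now with $|J_i|=\lceil\log_2(h(i)+1)\rceil$. The classes $\{X:f_X(i)\ne f(i)\text{ for all }i\in Q_e\}$ are uniformly $\Pi^0_1(f)$ and have measure $\prod_{i\in Q_e}(1-2^{-|J_i|})$. This is $0$, since $h$ is nondecreasing and $Q_e$ is an arithmetic progression. If $X$ is recursive and $f_X=\varphi_e$, then $X$ lies in the $e$-th class. So (iii) fails.
\end{proof}

\section{Covering the Recursively Enumerable Sets}

\subsection{Two Sufficient Conditions}

\noindent
The martingale $M$ built above succeeds at no prescribed rate, and it tolerates wrong predictions. Both features are necessary.

\begin{thm}\label{thm:suff}
If $A$ has hyperimmune degree, or is weakly Schnorr covering, or if $\REC$ is i.o.\ $A$-subuniform, then $A$ covers $\RE$.
\end{thm}

\begin{proof}
Suppose first that an increasing $f\le_TA$ is not dominated by any recursive function. Put $P_e(x)=1$ if $x\in W_{e,f(x)}$, and $P_e(x)=2$ otherwise. If $W_e$ is infinite, then for infinitely many $n$ it has an element $x\ge n$ by stage $f(n)$, and $P_e(x)=1$ for this $x$. After adding rows for the finite sets, we see that $\RE$ is i.o.\ $A$-subuniform. A weighted sum of the martingales betting on the predictions of each row covers $\RE$.

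From now on $A$ is hyperimmune-free. We use an observation going back to Miller and Martin \cite{MM}:
\begin{quote}
$(\dagger)$ If an $A$-recursive relation holds of $(n,t)$ for each $n$ and almost all $t$, there is a recursive $T$ such that for all $n,s$ it holds for some $t\in[s,T(n,s)]$.
\end{quote}
Indeed, the least such $t\ge s$ is an $A$-recursive function of $n$ and $s$.

\emph{Suppose that $A$ is weakly Schnorr covering}, by means of $(\mathcal C_n)$. Following Bartoszy\'nski \cite{Bar}, we first pass to a test with independent blocks. The number of bits on which $\mathcal C_n$ depends has a recursive bound. So there is a recursive sequence $0=a_0<a_1<\cdots$ such that, with $n_k=a_k+2k+1$, each $\mathcal C_n$ with $n<n_{k+1}$ depends only on the first $a_{k+2}$ bits.

Put $I_k=[a_k,a_{k+1})$. Let $O_k$ consist of the pairs $(x,y)\in\{0,1\}^{I_k}\times\{0,1\}^{I_{k+1}}$ such that, for some $z$ of length $a_k$ and some $n\in[n_k,n_{k+1})$, all extensions of $zxy$ lie in $\mathcal C_n$. Then $O_k$ has density at most $2^{a_k-n_k+1}=4^{-k}$. Every recursive $X$ satisfies $(X\restr I_k,X\restr I_{k+1})\in O_k$ for infinitely many $k$.

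We claim that there are uniformly $A$-recursive sets $H_k\subseteq\{0,1\}^{I_k}$ of density $O(2^{-k})$ such that every recursive $X$ has $X\restr I_k\in H_k$ infinitely often. For even $k\ge2$, let $H'_k$ consist of the $x\in\{0,1\}^{I_k}$ whose section in $O_k$ or in $O_{k-1}$ has density above $2^{-k}$. For other $k$ let $H'_k=\emptyset$. The density of $H'_k$ is at most $5\cdot2^{-k}$.

If the $H'_k$ do not satisfy the claim, some recursive $Y$ has $Y\restr I_k\notin H'_k$ for almost all $k$. Then put $H_k=\emptyset$ for even $k$, and for odd $k$ put
\[
H_k=\{y:(Y\restr I_{k-1},y)\in O_{k-1}\text{ or }(y,Y\restr I_{k+1})\in O_k\}.
\]
These sets have density $O(2^{-k})$. Given a recursive $X$, consider the recursive set which equals $Y$ on the even intervals and $X$ on the odd ones. It meets infinitely many $O_k$, so $X\restr I_k\in H_k$ infinitely often. This proves the claim.

Now suppose that an r.e.\ set $W$ has $W\restr I_k\notin H_k$ for all $k\ge k_0$. Apply $(\dagger)$ to the relation $W_t\restr I_k\notin H_k$ for $k\ge k_0$, where $W_t$ is the enumeration of $W$. For each such $k$, search for an $s$ such that $W_t\restr I_k$ is constant on $s\le t\le T(k,s)$, and let $X\restr I_k$ be this constant. Then $X$ is recursive and contradicts the claim. So $\RE$ is Schnorr null relative to $A$, and $A$ covers it.

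\emph{Suppose that $\REC$ is i.o.\ $A$-subuniform}, by means of $P$. For each $e$ and each $L\ge1$, select from left to right disjoint blocks $[n,n+2L)$, each time taking the least possible $n\ge\max\{e,L\}$ with $P_e(n)\ne2$. The martingale $M_{e,L}$ starts with $1$ and bets only on these blocks. On such a block it multiplies its capital by
\begin{itemize}
\item $1+2^{-L-1}$, if the block has a $1$ at a position of parity $P_e(n)$;
\item $(2^L+1)/2$, if the block consists of zeros;
\item $0$, otherwise.
\end{itemize}
The first two events have probabilities $1-2^{-L}$ and $4^{-L}$, so the bet is fair. We show that $\sum_{e,L}2^{-e}L^{-2}M_{e,L}$ covers $\RE$.

Suppose it is bounded by an integer $c$ on an r.e.\ set $W$. Call $t$ \emph{good for $n$} if $2^{-e}L^{-2}M_{e,L}(\tau)\le c$ for all $e,L\le n$ and all $\tau\sqsubseteq W_t\restr3n$. By $(\dagger)$ there is a recursive sequence $t_0\le t_1\le\cdots$ such that some $t\in[t_n,t_{n+1}]$ is good for $n$. Let $X(n)$ be the parity of the least element of $W_{t_{n+1}}$ that is at least $n$, or $0$ if there is none. Then $X$ is recursive. Choose a row $e$ that predicts $X$, and $L$ with $2^{-e}L^{-2}2^{L-1}>c$.

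We show by induction that in each block $[n,n+2L)$ of $M_{e,L}$, the set $W_{t_{n+1}}$ has an element of parity $X(n)=P_e(n)$. Take $t\in[t_n,t_{n+1}]$ good for $n$. By the induction hypothesis, $M_{e,L}$ gains on all earlier blocks of $W_t$, so $M_{e,L}(W_t\restr n)\ge1$. If $W_t$ missed the block, then $M_{e,L}(W_t\restr(n+2L))\ge2^{L-1}$, contrary to goodness. So $W_{t_{n+1}}$ meets the block, and its least element there has parity $X(n)$.

Thus along $W$ the capital of $M_{e,L}$ is multiplied by $1+2^{-L-1}$ on each of infinitely many blocks. This contradicts the bound $c$.
\end{proof}

\subsection{The Full Picture}

\noindent
The remaining combinations come from the perfect tree forcing of \cite{MM}, with traceability obtained as in \cite{TZ}.

\begin{lem}\label{lem:force}
Above each hyperimmune-free $B$ there are hyperimmune-free oracles $A_1$ and $A_2$ such that:
\begin{enumerate}
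\item[\rm(i)] $A_1$ covers $\RE$ and is traceable relative to $B$;
\item[\rm(ii)] $A_2$ is weakly Schnorr covering;
\item[\rm(iii)] each $A_i$ is $\DNR$ iff $B$ is, and computes a Schnorr random set iff $B$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Work in $\prod_n\{0,1\}^{l(n)}$, with $l(n)=1$ for $A_1$ and $l(n)=n+1$ for $A_2$. A condition is a nonempty $B$-recursive tree with two properties. Each node either has one immediate successor or is \emph{branching}, that is, has all possible ones. And each node extends to a branching node. Let $A_i=B\oplus G$ for a sufficiently generic $G$.

Fix a condition $T$ and a functional $\Gamma$. If for some $x$ and some node, no extension $\tau$ in $T$ makes $\Gamma^{B\oplus\tau}(x)$ converge, then restricting to that node forces partiality. Otherwise, searching for convergent extensions one branching level at a time gives a condition $T'\subseteq T$ with the following property: $\Gamma^{B\oplus\tau}(x)$ converges for each branching $\tau\in T'$ with exactly $x$ branching proper prefixes. From $B$ one computes these finitely many nodes, and there are $2^x$ of them when $l=1$. So both $A_i$ are hyperimmune-free, and $A_1$ is traceable relative to $B$.

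Let $\mathcal C$ be a closed class with no $B$-recursive member. The leftmost path $G_0$ of $T'$ is $B$-recursive, so $\Gamma^{B\oplus G_0}\notin\mathcal C$. A finite prefix of $G_0$ forces this. Apply this to the class of diagonally nonrecursive functions and to the complements of the levels of a universal Martin-L\"of test. With (F2) we obtain (iii).

For (ii), we can extend any condition at an arbitrarily high branching node so that $G$ copies the corresponding block of a given recursive set. Hence $\REC$ is Schnorr null relative to $G$.

For the covering in (i), consider the $e$-th partial $B$-recursive description of a tree. Let $n_k$ be the least number, greater than $n_{k-1}$ if $k>0$, such that the first $k+1$ layers of branching nodes have been determined within $n_k$ steps. The martingale $M_e$ starts with $1$. At position $n_k$ it stakes half its capital on the bit that $G$ takes at its branching node in layer $k$, provided $G$ passes through such a node.

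Suppose $e$ describes a condition and $X$ is r.e. Extend the condition so that $G$ takes the bit $X(n_k)$ in layer $k$ for all $k<q$. This forces $M_e$ to reach $(3/2)^q$ on $X$, and $q$ is arbitrary. By genericity, $\sum_e2^{-e}M_e$ succeeds on every r.e.\ set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties (a)--(d) partition the oracles by Theorem~\ref{thm:suff}. Properties (a) and (b) occur with type IV by Theorem~\ref{thm:answer} and the remark after it. They occur with types I and II by Theorem~\ref{thm:I-II}, and with type III by Theorem~\ref{thm:III} for $\psi=\varphi$ and $h(i)=2^i$.

Apply Lemma~\ref{lem:force} to an oracle $B$ of a given type with property (a). By (F4) and (F5), $A_1$ is not weakly Schnorr covering, so it has property (c). If $B$ is traceable, then composing the traces shows that $A_1$ is traceable. If $B$ is not traceable, neither is any oracle above it. So $A_1$ has the type of $B$. Likewise $A_2$, which has property (d), has the type of $B$ when that type is II, III or IV. Finally, type I excludes (d) by (F4) and (F5).
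\end{proof}

The diagram of \cite[Theorem 26]{KST} therefore gains a new entry:
\[
\begin{array}{ccccc}
&&\REC\text{ is i.o.\ $A$-subuniform}&&\\
&&\Downarrow&&\\
\begin{array}{c}A\text{ is weakly}\\ \text{Schnorr covering}\end{array}&\Rightarrow&A\text{ covers }\RE&\Rightarrow&A\text{ covers }\REC.
\end{array}
\]
None of these arrows reverses. For the last one this is Theorem~\ref{thm:answer}. For the other two it follows because the two sufficient conditions are incomparable \cite[Theorems 23 and 24]{KST}.

Our repairs only add elements to $W$. We do not know what happens when elements may also be removed once.

\begin{que}
Is there an oracle which covers $\RE$ but not the class of differences of r.e.\ sets?
\end{que}

\end{document}
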